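\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{Local sections of quadric bundles\\ and uniform rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether a smooth rational variety is covered by open subsets of
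affine space. We give a positive answer for smooth quadric bundles with a
rational section over a uniformly rational base, provided that the relative
dimension is at least the dimension of the base, or the fibers are conics, or the
fibers are irreducible. This includes every such bundle over a rational surface.
By quadric reduction, we deduce the uniform rationality of all smooth
intersections of three quadrics of dimension at least five, and of general
intersections of $r$ quadrics of dimension at least $\binom{r+1}{2}-1$. The proof
rests on a numerical criterion for the existence of Zariski local sections.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
A variety is \emph{uniformly rational} if each of its points has a Zariski
neighborhood isomorphic to an open subset of an affine space. Such a variety is
smooth and rational, and Gromov asked about the converse \cite[\S3.5]{Gr}; see
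also \cite{BHSV}. The difficulty is that a birational parametrization gives no
information at the points where it fails to be an isomorphism. Positive answers
are known for surfaces, for blow-ups of uniformly rational varieties along smooth
centers \cite{Gr,BHSV}, and for varieties with a torus action of complexity one
\cite{LP}. Among complete intersections, Bogomolov and B\"ohning treated rational
cubic hypersurfaces and intersections of two quadrics \cite{BB}. The analogous
question for retract rationality was answered positively by Banecki \cite{Ba}. In
this paper, we study Gromov's question for quadric bundles with a rational
section, one of the main sources of rational varieties.

Let $B$ be a smooth variety of dimension $d\geq 1$. Consider a vector bundle
$\mathcal V$ of rank $n+2\geq 3$ on $B$, with a generically non-degenerate
quadratic form $q$ taking values in a line bundle. Let $X\subset\PP(\mathcal V)$ be
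the zero scheme of $q$. We call $\pi\colon X\to B$ a \emph{quadric bundle} of
relative dimension $n$ if $X$ is smooth. We impose no further condition on the
discriminant or on the coranks of the fibers. If $B$ is rational and $\pi$ has a
rational section, then $X$ is rational. Our main result is the following.

\begin{thm}\label{main}
Let $\pi\colon X\to B$ be a quadric bundle of relative dimension $n$ with a
rational section, over a uniformly rational variety $B$. Assume that one of the
following holds:
\begin{enumerate}
\item $n\geq \dim B$;
\item $n=1$;
\item all fibers of $\pi$ are irreducible.
\end{enumerate}
Then $X$ is uniformly rational.
\end{thm}

The proof has two parts. In Theorem \ref{local}, we determine when the given
rational section can be replaced by one that is regular at a prescribed point of
$B$. In \S\ref{proof of main}, we use such a section to construct charts at all
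points of the fiber, including its singular points.

At a point with smooth fiber, Theorem \ref{local} is a case of Panin's theorem on
rationally isotropic quadratic spaces \cite{Pa}, recently extended to all regular
semilocal domains in which $2$ is invertible \cite{Tu}. We follow Panin's strategy
of moving the section to an \'etale multisection of odd degree and then applying a
version of Springer's theorem over a local ring (cf.\ \cite{PR}). For a reducible
fiber, odd degree is not enough, and one has to control how the multisection is
distributed between the two components.

Our answer is incomplete in one case. If $2\leq n<\dim B$, we obtain charts only
at the points outside the reducible fibers. Example \ref{example} shows that in
this range local sections need not exist at a reducible fiber. We do not know
whether uniform rationality can fail there.

By Lang's theorem \cite{La}, a quadratic form in more than $2^d$ variables over
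the function field of a complex $d$-fold is isotropic. Hence Theorem \ref{main}
has the following immediate consequence.

\begin{cor}\label{surfaces}
The following varieties are uniformly rational:
\begin{enumerate}
\item every quadric bundle with a rational section over a smooth rational surface;
\item every quadric bundle of relative dimension at least $2^d-1$ over a uniformly
rational variety of dimension $d$, for instance over $\PP^d$.
\end{enumerate}
\end{cor}

For example, consider the smooth divisors of bidegree $(2,2)$ in
$\PP^2\times\PP^3$. By \cite{HPT1}, a very general one is not stably rational,
while those with a rational section over $\PP^2$ are dense in moduli. All of the
latter are uniformly rational.

In the second part of the paper, we apply Theorem \ref{main} to Fano varieties of
Picard rank one. An intersection of $r$ quadrics is birational to a quadric bundle
over $\PP^{r-1}$ for each $(r-2)$-plane that it contains. These bundles are
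quadric reductions of one and the same family of quadrics. We choose the reduction
according to the point at which we need a chart.

\begin{thm}\label{intersections}
Let $X\subset\PP^{m+r}$ be a smooth complete intersection of $r\geq 2$ quadrics,
of dimension $m$. Then $X$ is uniformly rational in each of the following cases:
\begin{enumerate}
\item $r=3$ and $m\geq 5$;
\item $r=3$, $m=4$, and $X$ contains a surface of odd degree;
\item $m\geq\binom{r+1}{2}-1$ and $X$ is general.
\end{enumerate}
\end{thm}

The bound in (1) is optimal, since a very general intersection of three quadrics
in $\PP^7$ is not stably rational \cite{HPT2}. The range in (3) is the whole
classical range of rationality, namely the range in which a general $X$ contains
an $(r-1)$-plane. The proof is given in Section \ref{applications}.

We work over $\C$, and projective bundles parametrize lines. The polar form of a
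quadratic form $q$ is $\langle u,v\rangle=q(u+v)-q(u)-q(v)$.

\section{Local sections of quadric bundles}\label{sections}
Let $\pi\colon X\to B$ be a quadric bundle of relative dimension $n$ with a
rational section, and let $d=\dim B$. Fix a closed point $o\in B$ with local ring
$(R,\mm)$. We shrink $B$ around $o$ whenever convenient. Thus we assume that $B$
is affine and that $X\subset B\times\PP^{n+1}$, and we regard $q$ as a quadratic
form on $V=R^{n+2}$. A bar denotes reduction modulo $\mm$, and $h$ denotes the
hyperplane class of $\PP^{n+1}$.

\begin{lem}\label{rank}
The form $\bar q$ has corank at most $d$ and rank at least $2$.
\end{lem}
\begin{proof}
Write $q=q_0\perp M$, where $q_0$ is non-degenerate over $R$ and $M$ is a form in
$c$ variables with coefficients in $\mm$. Let $t_1,\dots,t_d$ generate $\mm$, and
write $M\equiv\sum t_iM_i \pmod{\mm^2}$ with complex quadratic forms $M_i$. As $X$
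is smooth along the vertex of the fiber $X_o$, the $M_i$ have no common zero in
$\PP^{c-1}$. Hence $c\leq d$.

Suppose that $q_0$ has rank at most $1$, so that $d\geq c\geq 2$. The divisor
$$Y=\Bigl\{\sum t_iM_i(z)=0\Bigr\}\subset\PP^{d-1}\times\PP^{c-1}$$
is a $\PP^{d-2}$-bundle over $\PP^{c-1}$. Its Chow ring is therefore generated by
the two hyperplane classes $h_1,h_2$. Since $[Y]=h_1+2h_2$ and $h_1^d=0$, every
$(d-1)$-cycle on $Y$ has even degree over $\PP^{d-1}$. Thus $\sum (t_i/t_1)M_i$ is
anisotropic over $\C(\PP^{d-1})$ (compare \cite{CL}).

This field is the residue field of the $\mm$-adic valuation of $\C(B)$, which has
uniformizer $t_1$. The rational section gives an isotropic vector $(v_0,z)$ of
$q_0\perp M$ that is primitive over the valuation ring. As $q_0$ has rank at most
$1$, the vector $v_0$ is divisible by $t_1$. Dividing $q_0(v_0)+M(z)=0$ by $t_1$,
we see that $z$ reduces to a non-trivial zero of $\sum(t_i/t_1)M_i$. This is a
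contradiction.
\end{proof}

So $X_o$ is either an integral quadric or a union $H_1\cup H_2$ of two distinct
hyperplanes. In the second case $\bar q$ has corank $n$, hence $n\leq d$. The
$H_i$ are proper and $X$ is smooth of dimension $n+d$, so intersection numbers
define a homomorphism
$$\delta\colon\CH_d(X)\to\Z,\qquad \delta(Z)=Z\cdot H_1-Z\cdot H_2 .$$
For a $d$-cycle $Z$ on $X$, we define $\deg Z$ by $\pi_*Z=(\deg Z)[B]$.

\begin{thm}\label{local}
Let $\pi\colon X\to B$ be a quadric bundle with a rational section, and let
$o\in B$.
\begin{enumerate}
\item If $X_o$ is irreducible, then $\pi$ has a section over a Zariski
neighborhood of $o$.
\item If $X_o$ is reducible, then such a section exists if and only if $\delta$ is
surjective.
\item If $X_o$ is reducible and $n=1$ or $n=d$, then $\delta$ is surjective.
\end{enumerate}
\end{thm}

\subsection{The proof of Theorem \ref{local}}
Let $E$ be a finite \'etale $R$-algebra of rank $e$, so that $E/\mm E=\C^e$. A
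vector $v\in V\otimes E$ has $e$ residues $\bar v_1,\dots,\bar v_e\in\bar V$. We
call $(E,v)$ a \emph{good multisection} of degree $e$ if $q(v)=0$ and no
$\bar v_i$ lies in the radical of $\bar q$.

A good multisection of degree $2k+1$ is \emph{balanced} if there are isotropic
vectors $p,p'\in\bar V$ with $\langle p,p'\rangle\neq0$ such that, modulo the
radical, $k+1$ of the $\bar v_i$ are multiples of $p$ and the other $k$ are
multiples of $p'$.

\subsubsection{\bf Step 1. A balanced multisection gives a section}
Let $(E,v)$ be balanced of degree $e=2k+1$. Choose $\theta\in E$ with pairwise
distinct residues. Write $E\otimes_RE=E\times E'$, where the first factor is the
diagonal. Then $\theta\otimes1-1\otimes\theta$ is invertible in $E'$, and
$$\omega(c,c')=\Tr_{E'/R}\frac{\langle cv\otimes1,\,1\otimes c'v\rangle}
{\theta\otimes1-1\otimes\theta}$$
is a skew-symmetric $R$-bilinear form on $E$. (A skew-symmetric matrix of Cauchy
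type plays a similar role in Mestre's construction \cite{Me}.) Over the completion
$\widehat R$ the algebra $E$ splits, and the matrix of $\omega$ in the basis of
idempotents is
$$\omega_{ii}=0,\qquad
\omega_{ij}=\frac{\langle v_i,v_j\rangle}{\theta_i-\theta_j}\quad(i\neq j).$$
Modulo $\mm$, it has the shape
$$\begin{pmatrix}0&C\\-C^T&0\end{pmatrix},$$
where $C$ is obtained from a $(k+1)\times k$ Cauchy matrix
$\bigl(1/(\bar\theta_i-\bar\theta_j)\bigr)$ by multiplying rows and columns by
non-zero scalars. Hence $\bar\omega$ has rank $2k=e-1$.

Write $\omega$ in an $R$-basis of $E$, and let $c\in E$ be the vector of its
signed Pfaffians of size $e-1$. Then $c$ lies in the kernel of $\omega$, and
$\bar c\neq0$. For $\lambda\in\C$ different from all the $\bar\theta_i$, put
$$w=\Tr_{E/R}\frac{cv}{\lambda-\theta}\in V.$$
Computing in $\widehat R$, we find
\begin{align*}
q(w)&=\sum_{i<j}\frac{c_ic_j\langle v_i,v_j\rangle}
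{(\lambda-\theta_i)(\lambda-\theta_j)}
=\sum_{i<j}c_ic_j\,\omega_{ij}
\Bigl(\frac1{\lambda-\theta_i}-\frac1{\lambda-\theta_j}\Bigr)\\
&=\sum_i\frac{c_i}{\lambda-\theta_i}\sum_j\omega_{ij}c_j=0.
\end{align*}
Modulo the radical, $\bar w=\sum\bar c_i\bar v_i/(\lambda-\bar\theta_i)$ is a
rational function of $\lambda$ with at least one pole. So for general $\lambda$
the vector $\bar w$ is not in the radical. In particular, $w$ defines a section of
$\pi$ near $o$.

\subsubsection{\bf Step 2. Moving cycles to good multisections}
We use the moving lemma in the following form \cite[Appendix A]{EH}. Given
finitely many subvarieties of a smooth quasi-projective complex variety, every
cycle is rationally equivalent to one whose components are generically transverse
to each of them.

We apply this to the components of $X_o$ and to the singular locus of $X_o$. The
latter has dimension less than $n$ by Lemma \ref{rank}. Thus every $d$-cycle $Z$
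is rationally equivalent to a cycle $\sum a_jZ_j$, where each $Z_j$ meets $X_o$
transversally in finitely many smooth points of $X_o$. The proper map $Z_j\to B$
is \'etale at these points. It is therefore finite \'etale over $\Spec R$, say
with algebra $E_j$, which may be zero. Line bundles on $\Spec E_j$ are trivial, so
the map $\Spec E_j\to X$ is given by a vector $v^{(j)}\in V\otimes E_j$. Then
$(E_j,v^{(j)})$ is a good multisection of degree $\deg Z_j$.

If $X_o=H_1\cup H_2$, then $Z_j\cdot H_l$ is the number of residues of $v^{(j)}$
lying on $H_l$. In particular,
\begin{equation}\label{degree}
Z\cdot H_1+Z\cdot H_2=\deg Z\qquad\text{for all }Z\in\CH_d(X).
\end{equation}

\subsubsection{\bf Step 3. Irreducible fibers}
The closure of the rational section has degree $1$. By Step 2, there is a good
multisection $(E,v)$ of odd degree $2k+1$.

If $X_o$ is irreducible, it is not contained in a finite union of hyperplanes. We
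can then choose an isotropic $p\in\bar V$ that is orthogonal to none of the
$\bar v_i$, and an isotropic $p'$ that is orthogonal neither to $p$ nor to any
$\bar v_i$. Choose $u\in V\otimes E$ with $k+1$ residues equal to $p$ and $k$
residues equal to $p'$. The vector
$$v'=q(u)\,v-\langle u,v\rangle\,u$$
is isotropic, and each $\bar v'_i$ is a non-zero multiple of $\bar u_i$. Hence
$(E,v')$ is balanced, and Step 1 proves (1).

\subsubsection{\bf Step 4. Reducible fibers}
Let $X_o=H_1\cup H_2$. The morphism $\pi$ is smooth along any local section. So
the closure of a section defined near $o$ meets $X_o$ transversally in one smooth
point, and $\delta$ takes the value $\pm1$ on it.

Conversely, assume that $\delta$ is surjective. To a good multisection with $e_l$
residues on $H_l$, attach the integer $e_1-e_2$. The set of integers obtained in
this way is closed under addition, by taking disjoint unions. It is also closed
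under change of sign, because the reflection in a vector $u\in V$ with
$q(u)\in R^*$ exchanges $H_1$ and $H_2$. By Step 2, this set contains the image of
$\delta$, and hence contains $1$. A good multisection with $e_1-e_2=1$ is
balanced, since $\bar V$ modulo the radical is a hyperbolic plane. Now Step 1
proves (2).

\subsubsection{\bf Step 5. Surjectivity of $\delta$}
By \eqref{degree}, $\delta$ takes an odd value on the closure of the rational
section. To prove (3), it is enough to find a cycle on which $|\delta|$ is a power
of $2$.

The inclusions $H_1\subset X\subset B\times\PP^{n+1}$ give an exact sequence
$$0\to N_{H_1/X}\to\oo_{H_1}^d\oplus\oo_{H_1}(1)\to\oo_{H_1}(2)\to0,$$
so that
\begin{equation}\label{chern}
c(N_{H_1/X})=\frac{1+h}{1+2h}.
\end{equation}
If $n=d$, then $H_1$ is itself a $d$-cycle, of degree $0$. By \eqref{chern} we
have $H_1\cdot H_1=-(-2)^{d-1}$, and by \eqref{degree} we get
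$\delta(H_1)=2\,H_1\cdot H_1=(-2)^d$.

If $n=1$, then after multiplying $q$ by a unit we can write $q=x^2-ay^2+tz^2$ with
$a\in R^*$. Here $t\in\mm\setminus\mm^2$, because $X$ is smooth. Take a primitive
isotropic vector $(x,y,z)$ over the discrete valuation ring $R_{(t)}$. If $t$
divided $y$, it would divide $x$ and then $z$. So $a$ is a square in the fraction
field of $R/(t)$, and hence in the normal ring $R/(t)$. Rescaling $y$, we may
assume that $a\equiv1\pmod t$.

Label the components so that $H_1=\{x=y\}$ and $H_2=\{x=-y\}$. The subvariety
$Z=\{t=0,\ x=y\}$ of $X$ has dimension $d$ and degree $0$. It meets $H_2$
transversally in the single point $H_1\cap H_2$. By \eqref{degree} we obtain
$\delta(Z)=-2$. This completes the proof of Theorem \ref{local}.\qed

\subsection{The proof of Theorem \ref{main}}\label{proof of main}
Let $P\in X$ and $o=\pi(P)$. If $X_o$ is reducible, then $n\leq d$ by Lemma
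\ref{rank}, so our assumptions give $n=1$ or $n=d$. In all cases, Theorem
\ref{local} provides a section near $o$. It passes through a smooth point of
$X_o$, so it is given by an isotropic vector $w\in V$ with $\langle w,w'\rangle=1$
for some $w'\in V$. The vectors $w$ and $w'-q(w')w$ span a hyperbolic plane.
Hence, over a neighborhood $U$ of $o$, we have
$$\pi^{-1}(U)=\{xy=q'(z_1,\dots,z_n)\}\subset U\times\PP^{n+1}.$$
Since $B$ is uniformly rational, we may take $U$ to be a principal open subset of
$\A^d$.

The open sets $\{x\neq0\}$ and $\{y\neq0\}$ are isomorphic to $U\times\A^n$. So we
may assume that $x=y=0$ and $z_1\neq0$ at $P$. Pass to the chart $z_1=1$, and
clear denominators by multiplying $y$ by a unit on $U$. This identifies a
neighborhood of $P$ with an open subset of a hypersurface
$$Y=\{xy=f(\xi)\}\subset\A^2\times\A^{d+n-1},$$
where $f$ is a polynomial and $P=(0,0,\xi^0)$. As $X$ is smooth, some partial
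derivative $\partial_if(\xi^0)$ is non-zero. Let $\epsilon_i$ be the $i$-th
coordinate vector. Consider the standard automorphism of $Y$ (cf.\ \cite{KZ})
$$\alpha(x,y,\xi)=\Bigl(x,\ y+\frac{f(\xi+x\epsilon_i)-f(\xi)}{x},\
\xi+x\epsilon_i\Bigr).$$
It sends $P$ to $(0,\partial_if(\xi^0),\xi^0)$. This point lies in
$Y\cap\{y\neq0\}\simeq\mathbb G_m\times\A^{d+n-1}$. Therefore $P$ has a
neighborhood isomorphic to an open subset of $\A^{d+n}$.\qed

\subsection{A quadric bundle without local sections}
The condition in Theorem \ref{local}(2) is not automatic.

\begin{example}\label{example}
Let $t_1,t_2,t_3$ be coordinates on $\A^3$ and $x_1,\dots,x_4$ coordinates on
$\PP^3$. Put
$$q_0=x_1x_2+t_1x_3^2+t_2x_3x_4+t_3x_4^2,\qquad v=(t_1,-t_3^2,-t_3,t_2).$$
Then $q_0(v)=0$, and $\{q_0=0\}\subset\A^3\times\PP^3$ is smooth. The entries of
$v$ generate the ideal of the origin. So the closure $G\subset\A^3\times\PP^3$ of
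the graph of $v$ is the blow-up of $\A^3$ at the origin, with exceptional plane
$\{t=0,\ x_2=0\}$.

Let $g_1,\dots,g_{24}$ be the forms $x_l(v_ix_j-v_jx_i)$ with $i<j$, and set
$$X'=\Bigl\{q_0+\sum a_kg_k=0\Bigr\}\subset(\A^3\times\A^{24})\times\PP^3 .$$
This variety is smooth along $a=0$. Hence it restricts to a quadric bundle
$X\to B$ over a neighborhood $B$ of the origin $o\in\A^{27}$. The subvariety
$Z=G\times\A^{24}$ defines a rational section. The fiber $X_o$ is the union of
$H_1=\{x_2=0\}$ and $H_2=\{x_1=0\}$.

Consider the projection $X'\to\A^3\times\PP^3$. Over the complement of
$G\cup\{t=0\}$ it is an affine bundle. The preimage of $G$ is $Z$, and the
preimage of $\{t=0\}$ has dimension $26$. By the localization sequence and
\cite[Proposition 1.9]{Fu}, the group $\CH_{27}(X)$ is generated by $h^2$ and $Z$.

Clearly $\delta(h^2)=0$. The smooth variety $Z$ contains $H_1$ with normal bundle
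$\oo(-1)\oplus\oo^{24}$. By \eqref{chern},
$$c(N_{Z/X}|_{H_1})=\frac{1+h}{(1+2h)(1-h)}=1+2h^2 .$$
Thus $Z\cdot H_1=2$, and $Z\cdot H_2=-1$ by \eqref{degree}. The image of $\delta$
is therefore $3\Z$, and no rational section of $X\to B$ is regular at $o$.
\end{example}

\section{Quadric reductions of intersections of quadrics}\label{reductions}
From now on, $X\subset\PP(W)$ is a smooth complete intersection of $r\geq2$
quadrics, of dimension $m\geq 2r-2$. Thus $\dim W=m+r+1$. Let $L$ be the
$r$-dimensional space of quadratic equations of $X$. For $s\in L$, we write $q_s$
for the corresponding form and $\langle\ ,\ \rangle_s$ for its polar form. For
$x\in X$, the space
$$T_x=\{w\in W:\langle x,w\rangle_s=0\text{ for all }s\in L\}$$
has codimension $r$, and $\PP(T_x)$ is the embedded tangent space at $x$.

We use the operation of quadric reduction; see \cite[\S1.3]{ABB} and
\cite[\S3]{BKK}. Let $\PP(\Lambda)\subset X$ be an $(r-2)$-plane. Since $X$ is
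smooth, $\Lambda$ meets the radical of $q_s$ trivially for every $s\neq0$. Hence
the orthogonal complements $\Lambda_s^\perp$ form a vector bundle on $\PP(L)$. The
form $q_s$ induces a form $q_s'$ on $\Lambda_s^\perp/\Lambda$, and $q_s$ is the
orthogonal sum of $q_s'$ and $r-1$ hyperbolic planes. We denote by
$Q_\Lambda\subset\PP(\Lambda^\perp/\Lambda)$ the zero scheme of $q'$.

For $r=3$, the birational map in the next proposition is the one used in \cite{Be}
and \cite{HPT2}. We need to know where it is an isomorphism.

\begin{prop}\label{reduction}
With the above notation, the following hold.
\begin{enumerate}
\item $Q_\Lambda\to\PP(L)\simeq\PP^{r-1}$ is a quadric bundle of relative
dimension $m-r+1$.
\item The open set $X_\Lambda=\{x\in X:\Lambda\cap T_x=0\}$ is isomorphic to an
open subset of $Q_\Lambda$.
\item If $X$ contains a subvariety of dimension $r-1$ and odd degree, then
$Q_\Lambda\to\PP(L)$ has a rational section.
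\end{enumerate}
\end{prop}
\begin{proof}
(1) A general $q_s$ is non-degenerate by Bertini's theorem, and then so is $q'_s$.
It remains to check that $Q_\Lambda$ is smooth at a singular point of a fiber.
Such a point is represented by a non-zero vector $p$ in the radical of some $q_s$.
As $X$ is smooth, $[p]\notin X$. So $q_{s'}(p)\neq0$ for some $s'\in L$. Extend
$p$ to a local section $p(\varepsilon)$ of $\Lambda^\perp$ along the line
$s+\varepsilon s'$. The derivative of $q_{s+\varepsilon s'}(p(\varepsilon))$ at
$\varepsilon=0$ equals $q_{s'}(p)$, which is non-zero.

(2) For $(s,p\bmod\Lambda)\in Q_\Lambda$, consider the pairing
$$\Lambda\times(L/\C s)\to\C,\qquad(\lambda,s')\mapsto\langle p,\lambda\rangle_{s'}.$$
It does not depend on the lift $p$. Let $Q_\Lambda^\circ$ be the open set where it
is perfect.

For $x\in X_\Lambda$, there is a unique $s(x)\in\PP(L)$ with
$\langle x,\Lambda\rangle_{s(x)}=0$. This gives a morphism
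$X_\Lambda\to Q^\circ_\Lambda$, $x\mapsto(s(x),x\bmod\Lambda)$. Conversely, let
$(s,p\bmod\Lambda)\in Q_\Lambda^\circ$. The linear form $s'\mapsto q_{s'}(p)$
vanishes at $s$. Hence there is a unique $\lambda\in\Lambda$ with
$$q_{s'}(p+\lambda)=q_{s'}(p)+\langle p,\lambda\rangle_{s'}=0
\qquad\text{for all }s'\in L.$$
Sending $(s,p\bmod\Lambda)$ to $[p+\lambda]$ defines the inverse morphism.

(3) Let $K=\C(\PP(L))$, and let $q_K$ and $q'_K$ be the generic members of the two
families of forms. Suppose that $q'_K$ is anisotropic. Over the rational function
field $K'=K(u_1,\dots,u_{r-1})$, the form
$$\varphi=q'_K\perp(u_1y_1^2+\dots+u_{r-1}y_{r-1}^2)$$
is then anisotropic, as one sees from the $u_i$-adic valuations. A hyperbolic
plane represents every element, so $\varphi$ is the restriction of $q_K$ to a
subspace $W'\subset W\otimes K'$ of codimension $r-1$. Intersecting the given
subvariety with $\PP(W')$, we obtain a zero-cycle of odd degree on
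$\{\varphi=0\}$. This contradicts Springer's theorem \cite{Sp}, by which
anisotropic forms stay anisotropic over extensions of odd degree.
\end{proof}

Our next aim is to cover $X$ by open sets of the form $X_\Lambda$. We call an
$(r-2)$-plane in $X$ \emph{free} if its normal bundle $N$ is globally generated
and $H^1(N)=0$.

\begin{lem}\label{cover}
If $X$ contains a free $(r-2)$-plane, then every $x\in X$ lies in some
$X_\Lambda$.
\end{lem}
\begin{proof}
We first show that $Y=X\cap\PP(T_x)$ has codimension at least $r-1$ in $X$.
Suppose that it has a component $Y'$ of codimension $c\leq r-2$. Then $Y'$ also
has codimension $c$ in $\PP(T_x)\simeq\PP^m$, where $Y$ is cut out by quadrics. By
B\'ezout's theorem, the degree of $Y'$ is at most $2^c$. On the other hand $2c<m$,
so the Lefschetz hyperplane theorem gives $H^{2c}(X,\Z)=\Z h^c$. Hence the degree
of $Y'$ is divisible by $2^r$, a contradiction.

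Freeness is an open condition, and the free planes form a smooth open subscheme
$F$ of the Fano scheme of $X$. The universal plane over $F$ has relative dimension
$r-2$. Its evaluation map to $X$ is smooth, because the normal bundles are
globally generated. So the preimage of $Y$ has codimension at least $r-1$ and
cannot dominate a component of $F$. Therefore a general free plane $\PP(\Lambda)$
misses $Y$, which means that $\Lambda\cap T_x=0$.
\end{proof}

\begin{cor}\label{criterion}
Let $X$ be a smooth complete intersection of $r\geq2$ quadrics of dimension
$m\geq2r-2$. If $X$ contains a free $(r-2)$-plane and a subvariety of dimension
$r-1$ and odd degree, then $X$ is uniformly rational.
\end{cor}
\begin{proof}
We have $m-r+1\geq r-1$. By Proposition \ref{reduction} and Theorem \ref{main}(1),
every $Q_\Lambda$ is uniformly rational, and hence so is every $X_\Lambda$. These
open sets cover $X$ by Lemma \ref{cover}.
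\end{proof}

\section{Application to complete intersections -- Proof of Theorem
\ref{intersections}}\label{applications}
It remains to produce free planes. For $r=3$ these are free lines. For arbitrary
$r$ we use a dimension count.

\begin{lem}\label{free}
A general complete intersection of $r\geq2$ quadrics of dimension
$m\geq\binom{r+1}{2}-1$ contains a free $(r-2)$-plane.
\end{lem}
\begin{proof}
Fix $L=\C^r$ and a subspace $\Lambda\subset W$ of dimension $r-1$. A system
$(q_s)_{s\in L}$ of quadrics vanishing on $\Lambda$ determines a linear map
$$\gamma\colon L\otimes\Lambda\to(W/\Lambda)^\vee,\qquad
s\otimes\lambda\mapsto\langle\lambda,\cdot\,\rangle_s ,$$
and every linear map arises in this way. Define
$$D\colon\Hom(\Lambda,W/\Lambda)\to L^\vee\otimes\Sym^2\Lambda^\vee,\qquad
(D\phi)(s)(\lambda)=\langle\lambda,\phi(\lambda)\rangle_s .$$
For $0\neq p\in\Lambda$, the map $D$ restricts to
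$$D_p\colon\Hom(\Lambda/\C p,W/\Lambda)\to
L^\vee\otimes\{g\in\Sym^2\Lambda^\vee: g(p)=0\}.$$
We claim that, for general $\gamma$, all the maps $D_p$ are surjective.

For $\ell\in\Lambda^\vee$, let
$\iota_\ell\colon L\otimes\Sym^2\Lambda\to L\otimes\Lambda$ be the contraction. By
duality, $D_p$ fails to be surjective exactly when there is a non-zero
$\psi\in L\otimes(\Sym^2\Lambda/\C p^2)$ such that
\begin{equation}\label{bad}
\gamma(\iota_\ell\psi)=0\qquad\text{for all }\ell\in(\Lambda/\C p)^\vee .
\end{equation}
Let $\rho$ be the rank of $\ell\mapsto\iota_\ell\psi$ on $(\Lambda/\C p)^\vee$.
Then $1\leq\rho\leq r-2$; put $j=r-2-\rho$. The annihilator of the kernel of this
map is a subspace $\Lambda'\subset\Lambda$ of dimension $\rho+1$ containing $p$,
and $\psi\in L\otimes(\Sym^2\Lambda'/\C p^2)$. So the pairs $([p],[\psi])$ with
given $\rho$ form a family of dimension at most
$$a=(r-2)+\rho j+\frac{r\rho(\rho+3)}2-1.$$
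For each pair, \eqref{bad} imposes
$$b=\rho\dim(W/\Lambda)=\rho(m+2)\geq\rho\Bigl(\frac{r(r+1)}2+1\Bigr)$$
independent linear conditions on $\gamma$. We obtain
$$b-a\geq1+j\Bigl(\frac{\rho(r-2)}2-1\Bigr)\geq1,$$
since $j>0$ implies $r\geq4$. This proves the claim.

For general $\gamma$ and a fixed $p$, the restriction of $\gamma$ to $L\otimes p$
is injective. Together with the surjectivity of $D_p$, this shows that $D$ is
surjective. Consider the incidence variety of pairs $(\Lambda,(q_s))$ with all
$q_s$ vanishing on $\Lambda$. Its projection to the space of systems is smooth
wherever $D$ is surjective. Hence a general $X$ contains a plane $\PP(\Lambda)$
for which $D$ and all the $D_p$ are surjective.

The normal bundle of this plane fits into the exact sequence
$$0\to N\to(W/\Lambda)\otimes\oo(1)\to L^\vee\otimes\oo(2)\to0.$$
So $H^0(N)=\ker D$ and $H^1(N)=\coker D=0$. The fiber of $N$ at $[p]$ is
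$T_p/\Lambda$. Given $\xi\in T_p/\Lambda$, choose $\phi$ with $\phi(p)=\xi$. Then
$D\phi$ vanishes at $p$, so $D\phi=D\phi'$ for some $\phi'$ with $\phi'(p)=0$. The
section $\phi-\phi'$ of $N$ takes the value $\xi$ at $p$. Thus $N$ is globally
generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intersections}]
In all three cases $m\geq2r-2$, so it suffices to check the two remaining
hypotheses of Corollary \ref{criterion}.

In case (3), a free $(r-2)$-plane exists by Lemma \ref{free}. In cases (1) and
(2), the lines through a point of $X$ are parametrized by an intersection of three
quadrics in $\PP^{m-1}$, which is non-empty because $m\geq4$. A line through a
general point is free by \cite[II.3.11]{Ko}.

A subvariety of dimension $r-1$ and odd degree is given in case (2). For the other
cases we use \cite[Th\'eor\`eme 2.1]{DM}, by which a complete intersection of $r$
quadrics in $\PP^{m+r}$ contains a $k$-plane whenever $m\geq2k$ and
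$$(k+1)(m+r-k)\geq r\binom{k+2}{2}.$$
For $k=r-1$, the last inequality reads $m\geq\binom{r+1}2-1$. This holds in cases
(1) and (3), so $X$ contains an $(r-1)$-plane.
\end{proof}

\end{document}
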